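\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{typearea}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\wconv}{\Rightarrow}

\title{The shortest violating interval:\\ A simple proof of thresholded weak convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Multiscale scan statistics can be written as Hölder-type seminorms whose modulus is too strong for a functional central limit theorem to hold.
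Köhne and Mies (2025) showed that a tail bound on single increments still yields convergence in distribution above an explicit threshold, together with weak convergence in every weaker Hölder space.
We give a simpler proof of their theorem, with the same hypotheses and the same threshold.
Their chaining argument is replaced by one triangle inequality, applied to a shortest interval on which the desired bound fails, and one union bound.
Both limit statements then follow from a single application of the portmanteau theorem.
\end{abstract}

\section{Introduction}

Suppose that we observe
\begin{align}
    Y_i = f_n(i) + \eta_i, \qquad i=1,\ldots,n, \label{eqn:model}
\end{align}
where the noise is iid with mean zero and variance one, and that we must decide whether $f_n$ vanishes or carries a signal on some unknown interval.
A multiscale test compares the standardized sum of the data over each interval with a threshold that depends on the length of the interval.
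For Gaussian noise, \citet{DS} calibrate the different lengths by subtracting a penalty, whereas \citet{KM} divide by a weight.
If $S_n$ is the polygonal line through the points $(i/n,\, n^{-1/2}\sum_{j\leq i}Y_j)$, $i=0,\ldots,n$, the latter statistic is
\begin{align}
    T_n^* = \sup_{0\leq u<v\leq 1} \frac{|S_n(v)-S_n(u)|}{\rho_2(v-u)}, \qquad \rho_2(h)=\sqrt{h\log(e/h)}. \label{eqn:Tstat}
\end{align}
Since $\rho_2$ is the exact order of the Brownian modulus of continuity, this statistic is out of reach of the Hölderian invariance principles of \citet{Lamperti} and \citet{RS}.
Its null distribution need not converge to the Brownian one.
\citet{KM} discovered that, for sub-Gaussian noise, it does converge above a fixed level, which is enough to calibrate a test.
They derive this from a general criterion, which is Theorem~2.2 both in their paper and below.
Their ideas have since been carried over to Besov--Orlicz seminorms \citep{Mies} and to functional time series \citep{BK}.

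The difficulty of the criterion lies in the constant.
A tail bound for each single increment, valid at all levels $t>C$, has to be turned into a simultaneous bound for all short increments with the same $C$.
Ordinary dyadic chaining loses a factor here.
The original proof therefore adapts the finer chaining used for Lévy's modulus of continuity \citep[Thm.~10.6]{Schilling}.
It lets the number of interval lengths grow from one dyadic level to the next, at a rate tuned to the tail exponent.
It then approximates both endpoints of an interval by infinite chains, and shows that the resulting series is negligible.
The two limit statements are obtained afterwards, from a compact embedding theorem for Hölder spaces and from a separate sandwich argument.

This paper gives a proof that needs none of these steps.
Suppose that the bound with constant $t$ fails somewhere on a finite grid, and consider a \emph{shortest} interval on which it fails.
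Round its endpoints inwards to a grid whose mesh is a small fraction of its length.
The two end pieces obey the bound by minimality, and they contribute little because they are short.
Hence the middle piece violates the bound with a constant only slightly below $t$.
There are just $\mathcal{O}(1/d)$ possible middle pieces of length about $d$, so a union bound excludes them all.
The limit statements follow together, because the two maps in question are continuous for the supremum norm on the closed set of paths that obey the bound.

Section~\ref{sec:theory} states the theorem and the deterministic proposition behind the new proof, and relates the latter to earlier work.
Section~\ref{sec:statistics} returns to the statistic \eqref{eqn:Tstat}.
The complete proofs are in the Appendix.
They use two textbook facts on weak convergence, which are stated there, and no result of \citet{KM}.

\subsection*{Notation}
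The space $C[0,1]$ carries the supremum norm $\|\cdot\|_\infty$, and $a\vee b=\max(a,b)$.
The word increasing is meant in the weak sense.
For an increasing $\rho:[0,1]\to[0,\infty)$ and $h\in(0,1]$, we write
\begin{align*}
    |f|_{\rho,h} = \sup_{0<v-u\leq h} \frac{|f(v)-f(u)|}{\rho(v-u)}, \qquad |f|_\rho=|f|_{\rho,1},
\end{align*}
with $u,v\in[0,1]$ and $0/0=0$.
We call $\rho$ a modulus of continuity if it is also continuous and vanishes exactly at zero.
In this case, $C_0^\rho$ is the space of all $f\in C[0,1]$ with $|f|_{\rho,h}\to0$ as $h\to0$, normed by $\|f\|_\infty+|f|_\rho$.
The arrow $\wconv$ stands for weak convergence, and $\wconv_{\mathrm{fidi}}$ for weak convergence of all finite dimensional distributions.

\section{Asymptotic theory}\label{sec:theory}

The following mode of convergence was introduced by \citet{KM}.

\begin{definition}
    For real random variables $X_n, X$ and a threshold $\tau\in\R$, we write $X_n\wconv_\tau X$ if $P(X_n>y)\to P(X>y)$ for every $y>\tau$ with $P(X=y)=0$.
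\end{definition}

Their main theorem reads as follows.

\begin{theorem}[\citealp{KM}]\label{thm:main}
    Let $W_n$ be processes with paths in $C[0,1]$, and let $\rho_0:[0,1]\to[0,\infty)$ be increasing with $\rho_0(0)=0$.
    Let $C>0$, and assume that for each $t>C$ there are $\kappa(t)>1$ and $K(t)>0$ such that, for all $n$ and all $u,v\in[0,1]$,
    \begin{align}
        P\big(|W_n(u)-W_n(v)|>t\,\rho_0(|u-v|)\big) \leq K(t)\,|u-v|^{\kappa(t)}. \label{eqn:T}\tag{T}
    \end{align}
    Assume also that, for some $p>0$ and $\widetilde K>0$,
    \begin{align}
        \rho_0(zh)\leq \widetilde K z^p\rho_0(h), \qquad z,h\in[0,1]. \label{eqn:R}\tag{R}
    \end{align}
    Let $\rho$ be a modulus of continuity.
    \begin{itemize}
        \item[(i)] For every $t>C$, we have $\sup_n P(|W_n|_{\rho_0,h}>t)\to0$ as $h\to0$.
        \item[(ii)] If $\rho_0(h)/\rho(h)\to0$ as $h\to0$, then $|W_n|_\rho$ is stochastically bounded.
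    \end{itemize}
    If in addition $W_n\wconv_{\mathrm{fidi}}W$, then $W$ can be realized with continuous paths, and the following hold.
    \begin{itemize}
        \item[(iii)] If $\rho_0(h)/\rho(h)\to0$ as $h\to0$, then $W_n\wconv W$ in $C_0^\rho$.
        \item[(iv)] If $\rho_0(h)/\rho(h)\to1$ as $h\to0$, then $|W_n|_\rho\wconv_C|W|_\rho$.
    \end{itemize}
\end{theorem}

The new proof rests on a deterministic statement.
For $h\in(0,1]$, an integer $L\geq2$, and $k=0,1,\ldots$, define nested finite grids and sets of pairs by
\begin{align}
    D_k=[0,1]\cap hL^{-k}\Z, \qquad \G_k=\big\{(u,v)\in D_{k+2}\times D_{k+2}\,:\,0<v-u\leq hL^{-k}\big\}. \label{eqn:grid}
\end{align}
A pair in $\G_k$ spans at most $L^2$ steps of its grid, whatever the value of $k$.
For large $L$, these pairs determine the seminorm up to a factor close to one.

\begin{proposition}\label{prop:net}
    Let $\rho_0$ be increasing with $\rho_0(0)=0$ and satisfy \eqref{eqn:R}.
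    Let $s,t\geq0$ be such that
    \begin{align}
        s+2\widetilde K L^{-p}\,t\leq t. \label{eqn:L}
    \end{align}
    If $f\in C[0,1]$ satisfies $|f(v)-f(u)|\leq s\,\rho_0(v-u)$ for all $(u,v)\in\bigcup_{k\geq0}\G_k$, then $|f|_{\rho_0,h}\leq t$.
\end{proposition}

\begin{remark}
    Reducing a Hölder seminorm to countably many differences is an old idea.
    It goes back to Kolmogorov's chaining and to \citet{Ciesielski}, and \citet{CvW} develop it for general moduli and index sets.
    These equivalences hold up to a constant factor, which the threshold in Theorem~\ref{thm:main} would inherit.
    Families of intervals similar to \eqref{eqn:grid} occur in the proof of Lévy's theorem, and in the fast scan statistics of \citet{ADH} and \citet{RW}.
    Absorbing a rounding error into the quantity being bounded is the standard way to evaluate an operator norm on a net \citep[Lemma~4.4.1]{Vershynin}, and induction on the length of an interval is a classical route to maximal inequalities \citep{Moricz}.
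    Our contribution is to combine these devices so that the sharp constant comes out of a single step.
    In the proof of (iii) and (iv), the separation of short and long increments is standard and is also used by \citet{KM}, and the mapping argument is a routine variant of the continuous mapping theorem.
\end{remark}

\begin{remark}
    The proof gives somewhat more than is stated.
    Claim (i) holds with the explicit rate \eqref{eqn:rate}, of order $h^{\kappa(s)-1}$ for any $s\in(C,t)$.
    As only the triangle inequality is used, (i) holds without change for processes with values in a metric space, which is Theorem~A.3 of \citet{KM}.
    Finally, for any modulus with $\lambda=\limsup_{h\to0}\rho_0(h)/\rho(h)<\infty$, the same arguments give (ii), and they give (iv) with threshold $\lambda C$.
\end{remark}

\section{Statistical application}\label{sec:statistics}

To show how the theorem is used, we recover the null limit of the statistic \eqref{eqn:Tstat}.
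This is Corollary~2.6 of \citet{KM}, with the sub-Gaussian constant normalized so that it equals the threshold.
We denote by $B$ a standard Brownian motion.

\begin{corollary}\label{cor:Donsker}
    In model \eqref{eqn:model}, let $f_n=0$, and suppose that $\E\exp(r\eta_1)\leq\exp(C^2r^2/4)$ for some $C>0$ and all $r\in\R$.
    Then $T_n^*\wconv_C|B|_{\rho_2}$.
    Moreover, $S_n\wconv B$ in $C_0^\rho$ for every modulus of continuity with $\rho_2(h)/\rho(h)\to0$ as $h\to0$.
\end{corollary}

Thus, any continuity point $q>C$ of the law of $|B|_{\rho_2}$ may serve as a critical value, and the resulting test has asymptotic size $P(|B|_{\rho_2}>q)$.
For Gaussian noise we have $C=\sqrt2$, the constant in Lévy's theorem.

\appendix
\section{Proofs}

We use the following two facts from \citet{Billingsley}.
\begin{itemize}
    \item[(F1)] \emph{Portmanteau theorem} (Thm.~2.1).
    Random elements of a metric space satisfy $X_n\wconv X$ if and only if $\limsup_nP(X_n\in F)\leq P(X\in F)$ for every closed set $F$.
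    \item[(F2)] \emph{Weak convergence in $C[0,1]$} (Thms.~5.1, 7.1 and 7.3).
    Let $W_n$ have continuous paths and $W_n\wconv_{\mathrm{fidi}}W$.
    If $\sup_nP(\sup_{|u-v|\leq h}|W_n(u)-W_n(v)|>\epsilon)\to0$ as $h\to0$ for every $\epsilon>0$, then $W$ can be realized with continuous paths, and $W_n\wconv W$ in $C[0,1]$.
\end{itemize}

\subsection*{Proof of Proposition \ref{prop:net}}

Call a pair $(u,v)$ \emph{violating} if $0<v-u\leq h$ and $|f(v)-f(u)|>t\,\rho_0(v-u)$, and suppose that such a pair exists.
Since $f$ is continuous and $\rho_0$ is increasing, it remains violating when its endpoints are moved slightly inwards.
Hence some grid $D_N$ contains both endpoints of a violating pair.
Among the finitely many violating pairs in $D_N$, let $(u,v)$ be one of minimal length $d=v-u$.

Choose $k\geq0$ with $hL^{-k-1}<d\leq hL^{-k}$.
Round $u$ up to $u'$, and $v$ down to $v'$, in the lattice $hL^{-k-2}\Z$.
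Each point moves by less than $hL^{-k-2}<d/L\leq d/2$, so that $u\leq u'<v'\leq v$ and $(u',v')\in\G_k$.
Moreover, $u',v'\in D_N$: if $k+2\leq N$, then $D_{k+2}\subset D_N$, and otherwise $u'=u$ and $v'=v$.
By minimality, neither $(u,u')$ nor $(v',v)$ is violating.
Using \eqref{eqn:R} and \eqref{eqn:L}, we obtain
\begin{align*}
    |f(v)-f(u)| &\leq |f(v')-f(u')|+|f(u')-f(u)|+|f(v)-f(v')| \\
    &\leq s\,\rho_0(d)+2t\,\rho_0(d/L) \;\leq\; \big(s+2\widetilde KL^{-p}t\big)\rho_0(d) \;\leq\; t\,\rho_0(d),
\end{align*}
which contradicts the choice of $(u,v)$. \qed

\subsection*{Proof of Theorem \ref{thm:main}}

\emph{Claim (i).}
Fix $s\in(C,t)$, write $\kappa=\kappa(s)$, and choose $L\geq2$ so large that \eqref{eqn:L} holds.
A pair in $\G_k$ has at most $L^{k+2}/h$ possible right endpoints and at most $L^2$ possible lengths, none of which exceeds $hL^{-k}$.
Proposition~\ref{prop:net} and a union bound with \eqref{eqn:T} give, for all $n$,
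\begin{align}
    P\big(|W_n|_{\rho_0,h}>t\big) \;\leq\; \sum_{k=0}^\infty \frac{L^{k+4}}{h}\,K(s)\,(hL^{-k})^{\kappa} \;=\; \frac{K(s)L^4}{1-L^{1-\kappa}}\;h^{\kappa-1}. \label{eqn:rate}
\end{align}
The right hand side tends to zero with $h$.

\medskip\noindent
\emph{Claim (ii).}
Cutting an interval into $N$ equal parts shows that $|f|_{\rho_0}\leq N|f|_{\rho_0,1/N}$.
By (i), it follows that $\sup_nP(|W_n|_{\rho_0}>Nt)\to0$ as $N\to\infty$.
Now put
\begin{align*}
    r_\delta=\sup_{0<d\leq\delta}\frac{\rho_0(d)}{\rho(d)}, \qquad \delta\in(0,1].
\end{align*}
If $\rho_0/\rho$ is bounded near zero, then $r_1<\infty$ by monotonicity of $\rho_0$ and $\rho$.
The claim follows from $|f|_\rho\leq r_1|f|_{\rho_0}$.

\medskip\noindent
\emph{Claims (iii) and (iv).}
Condition \eqref{eqn:R} implies $\rho_0(h)\to0$ as $h\to0$.
Thus (i) allows us to apply (F2), and $W_n\wconv W$ in $C[0,1]$.
Fix $t>C$, and consider the closed sets
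\begin{align*}
    A_h=\big\{f\in C[0,1]\,:\,|f|_{\rho_0,h}\leq t\big\},
\end{align*}
which increase as $h\downarrow0$.
By (i), $\epsilon_h=\sup_nP(W_n\notin A_h)\to0$, and by (F1) also $P(W\notin A_h)\leq\epsilon_h$.
Hence $W_n$ and $W$ lie in $A=\bigcup_{N\geq1}A_{1/N}$ almost surely.

Let $\Psi$ be a map from $A$ into a metric space whose restriction to each $A_h$ is continuous for the supremum norm.
For closed $F$, the set $A_h\cap\Psi^{-1}(F)$ is closed in $C[0,1]$.
So $\Psi$ is Borel measurable, and (F1) gives
\begin{align*}
    \limsup_{n\to\infty}P\big(\Psi(W_n)\in F\big) \leq \limsup_{n\to\infty}P\big(W_n\in A_h\cap\Psi^{-1}(F)\big)+\epsilon_h \leq P\big(\Psi(W)\in F\big)+\epsilon_h.
\end{align*}
Letting $h\to0$, we conclude that $\Psi(W_n)\wconv\Psi(W)$.

It remains to choose $\Psi$.
Let $f,g\in A_h$ and $0<\delta\leq h$.
On intervals of length at most $\delta$, the $\rho$-quotients of $f$ and of $g$ are at most $tr_\delta$.
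On longer intervals, the $\rho$-quotient of $f-g$ is at most $2\|f-g\|_\infty/\rho(\delta)$.
Therefore $|f|_\rho$ and $|g|_\rho$ are finite, and
\begin{align}
    |f-g|_\rho &\leq 2tr_\delta+2\|f-g\|_\infty/\rho(\delta), \label{eqn:cont1}\\
    \big|(|f|_\rho\vee x)-(|g|_\rho\vee x)\big| &\leq 2\|f-g\|_\infty/\rho(\delta) \qquad\text{if } x\geq tr_\delta. \label{eqn:cont2}
\end{align}

In case (iii), we have $r_\delta\to0$ as $\delta\to0$.
Hence $A\subset C_0^\rho$, and by \eqref{eqn:cont1} the inclusion map $\Psi:A\to C_0^\rho$ is continuous on each $A_h$.
This proves $W_n\wconv W$ in $C_0^\rho$.

In case (iv), we have $r_\delta\to1$.
Given $y>C$ with $P(|W|_\rho=y)=0$, choose $t$ and $x$ such that $C<t<x<y$.
Then $tr_\delta\leq x$ for small $\delta$, and by \eqref{eqn:cont2} the map $\Psi(f)=|f|_\rho\vee x$ is continuous on each $A_h$.
Hence $|W_n|_\rho\vee x\wconv|W|_\rho\vee x$, which yields $P(|W_n|_\rho>y)\to P(|W|_\rho>y)$. \qed

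\subsection*{Proof of Corollary \ref{cor:Donsker}}

The function $\rho_2$ is increasing on $[0,1]$.
For $z,h\in(0,1]$, we have
\begin{align*}
    \rho_2(zh)^2\leq z\log(e/z)\,\rho_2(h)^2\leq2\sqrt z\,\rho_2(h)^2,
\end{align*}
so \eqref{eqn:R} holds with $\widetilde K=\sqrt2$ and $p=1/4$.
For $d=v-u>0$, write $S_n(v)-S_n(u)=n^{-1/2}\sum_iw_i\eta_i$, where $w_i\in[0,1]$ is the length of $[nu,nv]\cap[i-1,i]$.
Since $\sum_iw_i^2\leq nd$, the moment generating function of this increment is at most $\exp(C^2r^2d/4)$.
Chernoff's bound gives
\begin{align*}
    P\big(|S_n(v)-S_n(u)|>t\,\rho_2(d)\big)\leq2\exp\left(-\frac{t^2}{C^2}\log\frac ed\right)\leq2\,d^{\,t^2/C^2}.
\end{align*}
This is \eqref{eqn:T} with $\kappa(t)=t^2/C^2$, which exceeds one for $t>C$.
The central limit theorem gives $S_n\wconv_{\mathrm{fidi}}B$, so Theorem~\ref{thm:main} applies with $\rho_0=\rho_2$. \qed

\end{document}
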